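\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{nota}[defn]{Notation}

\newcommand{\C}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\diamond$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}}

\title{Holomorphic forms and the classification of good generating pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(h\colon V\to W,L)$ be a good generating pair with $L$ ample and $\dim|L|>1$. Ciliberto, Pardini and Tovena proved that, up to one blow-up, it comes either from a Kummer quartic or from the symmetric square of a smooth plane quartic. We give a short proof of this theorem that uses neither Prym varieties nor Reider's method. It rests on two consequences of the equality $p_g(V)=p_g(W)$. First, wedge products of $1$-forms descend to the general curve of $|L|$, and this forces $h^0(W,L)=L^2\le 4$. Second, if $L^2=3$, the quadruple plane attached to the pair has geometric genus zero, and the plane quartic appears as its Albanese image. A separate argument improves the bounds for arbitrary good pairs: the genus is at most $10$, and $L^2\le 2$ if $|L|$ is a pencil.
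\end{abstract}

\section{Introduction}

If the canonical image of a surface of general type is a surface, then it has geometric genus zero or it is itself canonically embedded \cite{Be}. Non-birational canonical maps of the second kind are rare. Ciliberto, Pardini and Tovena \cite{CPT}, generalizing a construction of Beauville, showed that an infinite series of them arises from each {\em good generating pair}. This is a finite cover of surfaces $h\colon V\to W$, together with a line bundle $L$ on $W$, subject to the conditions recalled in definition \ref{pair}. Their main theorem \cite[Theorem 7.1]{CPT} lists the good pairs with $L$ ample and $h^0(W,L)\ge 3$. The aim of this paper is to give a simpler proof of that result (theorem \ref{main}).

The only earlier proof we know of is the original one, to which the survey \cite{MP} also refers. It uses inequalities of Xiao and Beauville and the structure of isotrivial fibrations to show that $\deg h=2$. It then identifies the Albanese variety of $V$ with a Prym variety, bounds the genus of $C\in|L|$ by Naranjo's results on the fibres of the Prym map, and obtains $L^2\le 4$ from Reider's theorem. A long analysis, ending with the criteria of Welters and Matsusaka--Ran, excludes nets of degree $4$. Nets of degree $3$ are treated by means of Casnati's theory of quadruple covers, Torelli's theorem and stable reduction.

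Here the reduction to the cases that actually occur comes from a single inequality (proposition \ref{key}):
$$q(V)-1\le h^0(C,K_C-L|_C).$$
Its source is a lower bound for the number of independent wedge products of $1$-forms along a curve. That bound is due to Xiao \cite{Xi} for fibres of linear pencils, and to Mendes Lopes, Pardini and Pirola \cite[\S 4]{MPP} in general; lemma \ref{wedge} gives a brief proof of the case we need. Our observation is that, for a generating pair, these products live on $C$ and not merely on $h^*C$. Comparison with the trivial upper bound for the right hand side then gives at once $\deg h=2$, $q(W)=0$ and $h^0(W,L)=L^2\le 4$.

The classification is carried out in \S\ref{classification}. For $L^2=3$ we borrow from \cite{CPT} the idea of passing to the quadruple plane $Z$ of the trigonal construction of Recillas \cite{Re} and Casnati \cite{Ca}. However, we need only the function field of $Z$, which is provided by Euler's solution of the quartic equation. An identity between permutation representations, of the kind used for curves in \cite{KR}, shows that $p_g(Z)=0$. So the Albanese image of $Z$ is a curve, and $V$ turns out to be its symmetric square when $C$ has genus at least $4$. No result of \cite{CPT} is assumed.

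Section \ref{pencil} is not needed for the classification. There we replace the bound $g\le 12$ of \cite[Theorem 6.9]{CPT} by $g\le 10$ and, for pencils, the bound $L^2\le 4$ by $L^2\le 2$.

\medskip
\noindent{\bf Notation and conventions:} varieties are complex and projective, and line bundles are written additively. The invariants $p_g$ and $q$ of a surface with canonical singularities agree with those of its desingularization. Statements of \cite{CPT} and \cite{MPP} are numbered as in the arXiv versions.

\section{Generating pairs and examples}

\begin{defn}\label{pair}
{\rm (\cite[Definition 2.4]{CPT})} Let $V$ be a smooth irreducible surface, $W$ a surface with at most canonical singularities, $h\colon V\to W$ a finite morphism of degree $d\ge 2$, and $L$ a line bundle on $W$. Then $(h\colon V\to W,L)$ is a {\em good generating pair} of degree $d$ and genus $g$ if:
\begin{itemize}
\item[(GP1)] $K_V=h^*K_W$;
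\item[(GP2)] $h^0(W,L)\ge 2$ and $L^2>0$;
\item[(GP3)] a general $C\in|L|$ is a smooth irreducible non-hyperelliptic curve of genus $g\ge 3$;
\item[(GP4)] $p_g(V)=p_g(W)$ and $h^0(V,K_V+h^*L)=h^0(W,K_W+L)>0$.
\end{itemize}
\end{defn}

In \cite{CPT} it is also required that $h^*C$ be non-hyperelliptic; this follows from (GP3).

\begin{nota}
{\rm Given a good pair, $C$ denotes a general curve of $|L|$, and we set $C'=h^*C$ and $N=L|_C$. The system $|L|$ has no fixed part, so $L$ is nef and big, and $N$ is effective of degree $L^2$. By (GP1), $h$ is \'etale over the smooth locus of $W$, which contains the smooth Cartier divisor $C$. Hence $C'$ is smooth. It is connected, being nef and big, so its genus is $d(g-1)+1$.

If $d=2$, we write $\iota$ for the involution of $V$ with quotient $W$, and $\eta$ for the nontrivial $2$-torsion line bundle on $C$ that defines $C'\to C$.}
\end{nota}

\begin{ex}\label{kummer}
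Beauville's example. {\rm Here $V$ is an abelian surface with an irreducible principal polarization $\Theta$, $W=V/\pm1$, and $h^*L$ has class $2\Theta$.}
\end{ex}

\begin{ex}\label{blowup}
The blow-up of weight $1$ of Beauville's example. {\rm In example \ref{kummer}, blow up a smooth point of $W$ and its two preimages in $V$. Replace $L$ by its pull-back minus the exceptional curve.}
\end{ex}

\begin{ex}\label{square}
The symmetric square of a plane quartic {\rm (\cite[Example 3.3]{CPT}). Here $V=\Sym^2\Gamma$ with $\Gamma$ a smooth plane quartic, $W$ is the quotient of $V$ by the involution $x+y\mapsto K_\Gamma-x-y$, and $L=K_W$.}
\end{ex}

\section{Auxiliary results}

We use the following standard facts.
\begin{itemize}
\item[(a)] If $D$ is a nef and big divisor on a surface $S$ with canonical singularities, then $h^i(K_S+D)=0$ for $i>0$ (Kawamata--Viehweg). Thus an effective $D$ is connected. If $S$ and $D$ are smooth, then by duality and Hodge symmetry the restriction $H^0(\Omega^1_S)\to H^0(K_D)$ is injective.
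\item[(b)] The Albanese image of a smooth irregular surface $S$ is a surface if and only if two holomorphic $1$-forms have nonzero wedge product. Otherwise the Albanese map is a fibration, with connected fibres, onto a smooth curve of genus $q(S)$.
\item[(c)] If a finite group $H$ acts on the function field of a smooth variety $X$, then the $H$-invariant holomorphic forms on $X$ are the holomorphic forms on a smooth model of the fixed field.
\item[(d)] For a smooth curve $\Gamma$, the holomorphic $p$-forms on $\Sym^2\Gamma$ are given by $\bigwedge^pH^0(K_\Gamma)$, for $p=1,2$. If $\Gamma$ is a smooth plane quartic, the canonical map of $\Sym^2\Gamma$ sends $x+y$ to the line it spans, and is a finite morphism of degree $6$.
\end{itemize}

The next lemma is a special case of \cite[Proposition 4.5]{MPP}.

\begin{lem}\label{wedge}
Let $F$ be a rank $2$ vector bundle on a smooth irreducible curve, and let $U\subset H^0(F)$ be a subspace of dimension $n$ that generates $F$ at some point. Then the image of $\bigwedge^2U\to H^0(\det F)$ has dimension at least $n-1$.
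\end{lem}
\proof Choose a local coordinate $t$ centred at that point and a local frame $e_1,e_2$. Let $G_k\subset\C^2$ consist of the coefficients of $t^k$ in the sections of $U$ that vanish to order at least $k$. Then $\sum_k\dim G_k=n$ and $G_0=\C^2$. So the sets
$$A=\{k\mid G_k\not\subset\C e_2\},\qquad B=\{k\mid e_2\in G_k\}$$
both contain $0$, and $|A|+|B|=n$. For $a\in A$ and $b\in B$ there are sections in $U$ with leading terms $t^a(e_1+ce_2)$, for some $c\in\C$, and $t^be_2$. Their wedge product vanishes to order exactly $a+b$. This gives at least $n-1$ different orders: the elements of $A$, and the numbers $\max A+b$ with $0\ne b\in B$. \qed

The following way of recognizing Beauville's example rests on the classical fact that a totally symmetric line bundle is a square \cite[\S 2]{Mu}.

\begin{lem}\label{abelian}
Let $V$ be an abelian surface and $h\colon V\to W=V/\pm1$ the quotient map. Let $C\subset W$ be a smooth irreducible non-hyperelliptic Cartier divisor with $C^2=4$. Then $(h\colon V\to W,\OO_W(C))$ is as in example \ref{kummer}.
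\end{lem}
\proof Let $(H,\chi)$ be the Appell--Humbert data of $\OO_V(h^*C)$. This bundle is symmetric, and the lift of $-1$ that is trivial on the fibre over the origin acts by $\chi(\lambda)$ on the fibre over the half period $\lambda/2$. Since the bundle is pulled back from $W$, all these actions are trivial. Hence $\chi=1$, and the semicharacter identity shows that ${\rm Im}\,H$ is even on the lattice. So $h^*C\in|2\Theta|$, with $\Theta$ symmetric and $\Theta^2=2$, and $\Theta$ is a principal polarization.

If it were reducible, then $(V,\Theta)$ would be a product of elliptic curves, and $|2\Theta|$ would be the pull-back of $|\OO(1,1)|$ under a map $V\to W\to\pp^1\times\pp^1$ whose second arrow has degree $2$. Then $C$ would be a double cover of a rational curve, which is excluded. \qed

\section{General properties of good pairs}

Throughout this section $(h\colon V\to W,L)$ is a good pair; $L$ need not be ample. We start from the same count as \cite{CPT}. By (a) and Riemann--Roch,
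$$h^0(K_W+L)=\chi(\OO_W)+g-1,\qquad h^0(K_V+C')=\chi(\OO_V)+d(g-1),$$
so (GP4) gives
\begin{equation}\label{q}
q(V)=q(W)+(d-1)(g-1)\ge 2.
\end{equation}

\begin{lem}\label{ramified}
If $f\colon V\to B$ is a fibration with connected fibres onto a smooth curve, then $f|_{C'}$ has degree at least $2$ and is ramified.
\end{lem}
\proof Let $\Phi$ be a general fibre. The degree $C'\Phi$ is positive, because $C'^2>0$. If it is $1$, then $h^*|L|$ cuts on $\Phi$ a base point free series of degree $1$. So $\Phi$ is rational and $(K_V+C')\Phi=-1$, whereas $K_V+C'$ is effective by (GP4).

Suppose that $f|_{C'}$ is \'etale. Then $V\times_BC'$ is an \'etale cover of $V$, and it is connected because $f$ has connected fibres. The pull-back of $C'$ to this surface is $C'\times_BC'$, which is nef and big, and yet has the diagonal as a proper connected component. This contradicts (a). \qed

\begin{lem}\label{albanese}
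The Albanese image of $V$ is a surface. In particular $p_g(W)=p_g(V)>0$.
\end{lem}
\proof Otherwise the Albanese map is a fibration $f\colon V\to B$ with $g(B)=q(V)$. Lemma \ref{ramified} and the Hurwitz formula give $d(g-1)>2(q(V)-1)$. By (\ref{q}) this reads
$$(d-2)(g-1)+2q(W)<2,$$
so $d=2$ and $q(W)=0$. Then all $1$-forms of $V$ are anti-invariant under $\iota$. By (a) and (\ref{q}), they restrict onto the $(g-1)$-dimensional space $H^0(C,K_C+\eta)$ of anti-invariant forms of $C'$. Since they come from $B$, their restrictions all vanish at a ramification point of $f|_{C'}$. So $|K_C+\eta|$ has a base point $x$. By Riemann--Roch $\eta=\OO_C(y-x)$ for some point $y\ne x$. Then $2x$ and $2y$ are linearly equivalent, and $C$ is hyperelliptic, against (GP3). \qed

\begin{prop}\label{key}
One has $q(W)+(d-1)(g-1)-1\le h^0(C,K_C-N)$.
\end{prop}
\proof By (a), the space $U=H^0(\Omega^1_V)$ injects into $H^0(\Omega^1_V|_{C'})$. By lemma \ref{albanese} it generates $\Omega^1_V$ on a dense open set, which the general $C'$ meets. By lemma \ref{wedge}, the restriction $H^0(K_V)\to H^0(K_V|_{C'})$ therefore has rank at least $q(V)-1$. But $H^0(K_V)=h^*H^0(K_W)$, so this map factors through $H^0(K_W|_C)=H^0(K_C-N)$. Now apply (\ref{q}). \qed

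\begin{cor}\label{numbers}
If $L^2\ge 2$, then $d=2$, $q(W)=0$, $q(V)=g-1$ and $h^0(W,L)=L^2\le 4$. If $L^2=4$, then $g=3$.
\end{cor}
\proof Since $K_C$ is very ample and $N$ is effective of degree at least $2$, we have $h^0(K_C-N)\le g-2$. Proposition \ref{key} then forces $d=2$, $q(W)=0$ and $h^0(K_C-N)=g-2$. Thus $h^0(N)=L^2-1$ by Riemann--Roch, and $h^0(W,L)=L^2$ because $W$ is regular. As $N$ is special, Clifford's theorem gives $2(L^2-2)\le L^2$, with equality only if $N=K_C$. \qed

\section{Good pairs with $h^0(W,L)\ge 3$}\label{classification}

We can now prove the theorem of Ciliberto, Pardini and Tovena.

\begin{thm}\label{main}
A good generating pair $(h\colon V\to W,L)$ with $L$ ample and $h^0(W,L)\ge 3$ belongs to one of the following three types:
\begin{itemize}
\item[(i)] example \ref{kummer}, with $h^0(W,L)=4$, $L^2=4$, $g=3$;
\item[(ii)] example \ref{blowup}, with $h^0(W,L)=3$, $L^2=3$, $g=3$;
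\item[(iii)] example \ref{square}, with $h^0(W,L)=3$, $L^2=3$, $g=4$.
\end{itemize}
\end{thm}

Fix such a pair. Since $h^0(N)\ge 2$ and $C$ is not hyperelliptic, $L^2\ge 3$. By corollary \ref{numbers} we have $d=2$, $q(W)=0$, $q(V)=g-1$, and
$$\mbox{either}\quad h^0(W,L)=L^2=4,\ g=3,\qquad\mbox{or}\quad h^0(W,L)=L^2=3.$$
In the second case $|L|$ cuts on $C$ a $g^1_3$, which has no base points because $C$ is not hyperelliptic. So $|L|$ defines a finite morphism $\phi\colon W\to\pp^2$ of degree $3$. The theorem follows from the next two propositions.

\begin{prop}\label{genus3}
If $g=3$, then the pair is of type (i) or (ii).
\end{prop}
\proof By lemma \ref{albanese} there is an effective Cartier divisor $E\in|K_W|$, and $LE=4-L^2$ by adjunction.

If $L^2=4$, then $E=0$ since $L$ is ample. So $K_V=0$ and $q(V)=2$, and $V$ is an abelian surface. The involution $\iota$ acts as $-1$ on $1$-forms, so it is multiplication by $-1$ for a suitable origin. Lemma \ref{abelian} gives (i).

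If $L^2=3$, then $LE=1$. So $E$ is reduced and irreducible, and $\phi$ maps it isomorphically to a line. Being smooth and Cartier, $E$ lies in the smooth locus of $W$, and adjunction gives $E^2=-1$. Hence the canonical divisor $h^*E$ of $V$ consists of two disjoint $(-1)$-curves. Contracting these and $E$ gives a double cover $V_0\to W_0$ with $K_{V_0}=0$, $q(V_0)=2$ and $q(W_0)=0$. As before, $V_0$ is abelian and $W_0=V_0/\pm1$. Since $CE=1$, the curve $C$ maps isomorphically to a curve of self-intersection $4$ on $W_0$, whose pull-back is $C+E$. Lemma \ref{abelian} gives (ii). \qed

\begin{prop}\label{genus4}
If $g\ge 4$, then the pair is of type (iii).
\end{prop}
\proof Here $L^2=3$. Via $\phi$, regard $\C(W)$ as a cubic extension of $k=\C(\pp^2)$.

\step{Step 1: the Galois group of $V$ over $\pp^2$ acts on a tetrahedron.}
Write $\C(V)=\C(W)(\sqrt\theta)$. As $h$ is unramified in codimension $1$, ${\rm div}\,\theta=2D$ for a Weil divisor $D$ on $W$. The norm of $\theta$ has divisor $2\phi_*D$. So $\phi_*D$ has degree zero, hence is principal, and the norm equals $c^2$ for some $c\in k$. It follows that $\theta\notin k$, for otherwise $\theta^3=c^2$ would make $\theta$ a square. Thus $\C(W)=k(\theta)$.

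Choose square roots $r_1=\sqrt\theta,r_2,r_3$ of the three conjugates of $\theta$ so that $r_1r_2r_3=c$. The field $K=k(r_1,r_2,r_3)$ is Galois over $k$. Its group $G$ permutes the six elements $\pm r_i$ and fixes $r_1r_2r_3$. Let $G$ act linearly on $\C^3$ by permuting the vectors $\pm e_i$ in the same way. It acts by signed permutation matrices with an even number of minus signs, so it preserves the tetrahedron with vertices
$$v_1=(1,1,1),\quad v_2=(1,-1,-1),\quad v_3=(-1,1,-1),\quad v_4=(-1,-1,1).$$
The vectors $\pm e_i$ are the midpoints of the six edges, $e_1$ being that of $v_1v_2$ and $-e_1$ that of $v_3v_4$.

So $\C(V)=k(r_1)$ is the fixed field of the stabilizer of the edge $v_1v_2$, and $\C(W)=k(r_1^2)$ is that of the stabilizer of the pair of opposite edges $\{v_1v_2,v_3v_4\}$. Any element of $G$ extending $\iota$ exchanges these two edges. Since $[k(r_1):k]=6$, the group $G$ is transitive on the edges, and hence on the vertices. Let $X$ be a smooth model of $K$, and $Z$ a smooth model of the fixed field of the stabilizer of $v_1$.

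\step{Step 2: $p_g(Z)=0$ and $q(Z)=g-1$.}
The permutation representations of $G$ decompose as
$$\C[\mbox{edges}]\cong\C[\mbox{pairs of opposite edges}]\oplus\C^3,\qquad
\C[\mbox{vertices}]\cong\C\oplus\C^3.$$
The first is the splitting into even and odd parts under $e_i\mapsto-e_i$. The second holds because the $v_j$ span $\C^3$ with the single relation $\sum v_j=0$. Apply ${\rm Hom}_G(-,H^0(\Omega^p_X))$. By Frobenius reciprocity and (c),
$$h^{p,0}(V)-h^{p,0}(W)=h^{p,0}(Z)-h^{p,0}(\pp^2).$$
Taking $p=2$ and $p=1$ proves the claim.

By (b), the Albanese image of $Z$ is therefore a smooth curve $\Gamma$ of genus $g-1\ge 3$. The dominant map $X\dashrightarrow Z\to\Gamma$ is a $K$-point $p_1$ of $\Gamma$, fixed by the stabilizer of $v_1$. Its conjugates $p_1,\dots,p_4$ are permuted by $G$ in the same way as $v_1,\dots,v_4$. Hence $p_1+p_2$ is defined over $\C(V)$, and gives a rational map
$$\rho\colon V\dashrightarrow\Sym^2\Gamma,\qquad\mbox{with}\quad \rho\circ\iota=p_3+p_4.$$
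Likewise $p_1+p_2+p_3+p_4$ gives a rational map $\pp^2\dashrightarrow\Sym^4\Gamma$. Since maps from $\pp^2$ to an abelian variety are constant, its image lies in a single linear system $|M|$ of degree $4$.

\step{Step 3: $\rho$ is dominant.}
Let $\omega\in H^0(K_\Gamma)$. If $p_1^*\omega+p_2^*\omega=0$, then $p_i^*\omega+p_j^*\omega=0$ for all $i\ne j$, by transitivity on the edges. The three relations among $p_1,p_2,p_3$ give $p_1^*\omega=0$, that is, $\omega=0$. So $\rho^*$ is injective on holomorphic $1$-forms. Both surfaces have irregularity $g-1$, hence all $1$-forms of $V$ are pulled back by $\rho$. Two of them have nonzero wedge product by lemma \ref{albanese}, so $\rho$ is dominant.

\step{Step 4: $\Gamma$ is a smooth plane quartic and $M=K_\Gamma$.}
By step 3, two general points of $\Gamma$ lie on a divisor of $|M|$, so $h^0(M)\ge 3$. Thus $M$ is special and attains equality in Clifford's theorem. If $\Gamma$ were hyperelliptic, every divisor of $|M|$ would be a sum of two divisors of the $g^1_2$. Then $p_i+p_j$ would map $X$ into the $g^1_2$ for some $i\ne j$. By transitivity the same would hold for $p_1+p_2$, against step 3. Therefore $\Gamma$ is not hyperelliptic and $M=K_\Gamma$. In particular $\Gamma$ has genus $3$, and $g=4$.

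\step{Step 5: $L=K_W$ and $\rho$ is an isomorphism.}
We have $p_g(W)=p_g(V)\ge p_g(\Sym^2\Gamma)=3$, while $h^0(K_W|_C)=g-2=2$. So $K_W-L$ is effective. Since $L(K_W-L)=2g-2-2L^2=0$ and $L$ is ample, $K_W=L$.

Thus $p_g(V)=3$, all $2$-forms of $V$ are pulled back by $\rho$, and the canonical map $\phi\circ h$ of $V$ is $\rho$ followed by the canonical map of $\Sym^2\Gamma$. Both canonical maps are finite of degree $6$, by (d). So $\rho$ is birational. It is an isomorphism, because both surfaces are the normalization of $\pp^2$ in the same field. Finally, $p_1+p_2+p_3+p_4\in|K_\Gamma|$ says that $\rho$ carries $\iota$ to the involution of example \ref{square}. \qed

\section{The pencil case}\label{pencil}

Good pairs with $h^0(W,L)=2$ are not classified here, but the same methods restrict their invariants.

\begin{thm}\label{bounds}
Every good generating pair has $d=2$, $q(W)=0$ and $g\le 10$, hence $q(V)\le 9$. If $h^0(W,L)=2$, then $L^2\le 2$.
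\end{thm}

Besides Torelli's theorem, the genus bound uses three further classical results.
\begin{itemize}
\item[(e)] (Recillas \cite{Re}; see also \cite{Do}.) Let $C'\to C$ be a connected \'etale double cover of a trigonal curve of genus $g$. Its Prym variety is the polarized Jacobian of a smooth curve $D$ of genus $g-1$ with a base point free $g^1_4$. Moreover $C'$ is the curve of degree $2$ divisors contained in members of the $g^1_4$, and its involution is residuation.
\item[(f)] (See \cite{ELMS}.) A curve of genus at least $7$ that is neither hyperelliptic nor trigonal has Clifford index at least $2$. That is, $\deg M\ge 2h^0(M)$ for every line bundle $M$ with $h^0(M)\ge2$ and $h^1(M)\ge 2$.
\item[(g)] (Castelnuovo--de Franchis.) A space of holomorphic $1$-forms on a smooth surface, of dimension at least $2$ and with all wedge products zero, is pulled back from a curve by a fibration with connected fibres.
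\end{itemize}

\proof In view of corollary \ref{numbers}, it remains to prove that $d=2$ and $q(W)=0$ when $L^2=1$, and to bound $g$. Since $h^0(K_C-N)\le g-1$ and $g\ge 3$, proposition \ref{key} gives $d=2$. For $q(W)$ we argue as in \cite[Proposition 4.1]{CPT}. All $2$-forms of $V$ are invariant, so the wedge product of an invariant and an anti-invariant $1$-form vanishes. Nonzero anti-invariant $1$-forms exist by (\ref{q}). If $q(W)>0$, then all $1$-forms are proportional over $\C(V)$, against lemma \ref{albanese}. Hence $U=H^0(\Omega^1_V)$ is anti-invariant of dimension $g-1$.

Assume now that $g\ge 11$, and fix a general pencil in $|L|$.

\step{Step 1: a very general curve $C$ of the pencil is not trigonal.}
Here we use the idea of \cite{CPT} that the Prym variety cannot vary. Since $U$ restricts isomorphically to $H^0(K_C+\eta)$, the Prym variety of $C'\to C$ is isogenous to $A={\rm Alb}(V)$. So, by Torelli's theorem, the trigonal members of the pencil give rise to only countably many curves $D$ as in (e).

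The $g^1_4$ on $D$ is not composed with an involution, because $C'$ is irreducible. Two different such series would map $D$ birationally onto a curve of type $(4,4)$ in $\pp^1\times\pp^1$, which is impossible as $g(D)\ge 10$. So $D$ determines $(C',\iota)$ up to isomorphism.

Normalize the Albanese map $\alpha\colon V\to A$ so that $\alpha\circ\iota=-\alpha$. A given $(C',\iota)$ has only countably many maps to $A$ with this property, since the induced homomorphism $J(C')\to A$ determines the map up to a $2$-torsion translation. So the trigonal members yield countably many curves $\alpha(C')$. As $\alpha$ is generically finite, these members are countable.

\step{Step 2: for such a $C$, the bundle $F=\Omega^1_W|_C\otimes\eta$ has a quotient line bundle $Q$ with $h^0(Q)=1$ and $\deg Q\le 1$.}
The space $U$ embeds in $H^0(F)$ and generates $F$ generically. The Grassmannian of planes in $U$ has dimension $2g-6\ge g-1\ge h^0(\det F)$, so two independent elements of $U$ have zero wedge product in $H^0(\det F)$. They lie in a line subbundle $M\subset F$. Set $Q=F/M$. Then
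$$M+Q+N=K_C,\qquad h^0(M)\ge2,\qquad h^0(Q)\ge 1,$$
and $h^0(M)+h^0(Q)\ge g-1$.

If $h^0(Q)\ge 2$, then (f) applies to both $M$ and $Q$ and gives $\deg M+\deg Q\ge 2g-2$, which is absurd. So $h^0(Q)=1$ and $h^0(M)\ge g-2$. If $\deg Q\ge 2$, then $\deg M\le 2g-5$, and $h^1(M)\ge 2$ by Riemann--Roch. This again contradicts (f).

\step{Step 3: $V$ is fibred over a curve of genus at least $g-5$.}
Let $x\in V$ lie over a base point of the pencil. If $U$ generates $\Omega^1_V$ at $x$, let $U_0\subset U$ consist of the forms vanishing at $x$. Otherwise, let $U_0$ consist of those vanishing at $x$ to order at least $2$. In the first case $U_0$ has codimension $2$. In the second it has codimension at most $1+3$, since holomorphic forms are closed.

In both cases $U_0$ maps to zero in $H^0(Q)$. In the first case this is because the generator of $H^0(Q)$ does not vanish at $h(x)$, and in the second because $\deg Q\le 1$. So $U_0\subset H^0(M)$. The wedge product of two elements of $U_0$ thus vanishes along infinitely many curves $C'$, hence identically. By (g), $U_0$ is pulled back by a fibration $f\colon V\to B$, and $g(B)\ge\dim U_0\ge g-5$.

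\step{Step 4: conclusion.}
As $\iota$ preserves $U_0$, it permutes the fibres of $f$. The induced automorphism $j$ of $B$ acts as $-1$ on $1$-forms, so $B/j=\pp^1$ and $j$ has a fixed point $b$. The degree $m$ of $f|_{C'}$ is even, because $\iota$ acts freely on $C'$ and preserves the divisor over $b$. It is also the degree of $C\to B/j$, so $m\ne 2$. Hence $m\ge 4$, and lemma \ref{ramified} and the Hurwitz formula give
$$2g-2=g(C')-1>4(g(B)-1)\ge 4(g-6).$$
Thus $g<11$, a contradiction. \qed

\begin{thebibliography}{ELMS}

\bibitem[Be]{Be} A. Beauville, {\em L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem[Ca]{Ca} G. Casnati, {\em Covers of algebraic varieties III. The discriminant of a cover of degree 4 and the trigonal construction}, Trans. Amer. Math. Soc. {\bf 350} (1998), 1359--1378.

\bibitem[CPT]{CPT} C. Ciliberto, R. Pardini, F. Tovena, {\em Prym varieties and the canonical map of surfaces of general type}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 29} (2000), 905--938; arXiv:math/0005257.

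\bibitem[Do]{Do} R. Donagi, {\em The fibers of the Prym map}, Contemp. Math. {\bf 136} (1992), 55--125.

\bibitem[ELMS]{ELMS} D. Eisenbud, H. Lange, G. Martens, F.-O. Schreyer, {\em The Clifford dimension of a projective curve}, Compositio Math. {\bf 72} (1989), 173--204.

\bibitem[KR]{KR} E. Kani, M. Rosen, {\em Idempotent relations and factors of Jacobians}, Math. Ann. {\bf 284} (1989), 307--327.

\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, {\em On the degree of the canonical map of a surface of general type}, in: The Art of Doing Algebraic Geometry, Birkh\"auser; arXiv:2103.01912.

\bibitem[MPP]{MPP} M. Mendes Lopes, R. Pardini, G. P. Pirola, {\em Brill--Noether loci for divisors on irregular varieties}, J. Eur. Math. Soc. {\bf 16} (2014), 2033--2057; arXiv:1112.6357.

\bibitem[Mu]{Mu} D. Mumford, {\em On the equations defining abelian varieties I}, Invent. Math. {\bf 1} (1966), 287--354.

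\bibitem[Re]{Re} S. Recillas, {\em Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana (2) {\bf 19} (1974), 9--13.

\bibitem[Xi]{Xi} G. Xiao, {\em Irregularity of surfaces with a linear pencil}, Duke Math. J. {\bf 55} (1987), 597--602.

\end{thebibliography}
\end{document}
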